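# Periods of nonlinear positive geometries

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

**Abstract.** We study the integral of the canonical form of one convex positive geometry over another. For two simplices this is the Aomoto polylogarithm. In dimension three, for facets lying on normal surfaces, the integral is expressible by multiple polylogarithms if and only if one body is a polytope and the other is bounded by planes and quadrics. In the plane dilogarithms always suffice. In every dimension, exchanging the two bodies dualizes the underlying framed mixed Hodge structure. Finally, we exhibit three ellipsoids whose intersection is a positive geometry with a canonical function that changes sign. So hyperbolicity of the boundary does not imply positivity.

**1. Canonical pairings.** A positive geometry [ABL] is an oriented semialgebraic set $A$ with a unique rational top form $\Omega(A)$, its canonical form. This form has simple poles along the algebraic boundary of $A$ and no other poles. Its residues are the canonical forms of the boundary faces, and the canonical form of a point is $\pm1$. Uniqueness forces the edges to lie on rational curves.

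Throughout, $A,B\subset\mathbb R^d\subset\mathbb P^d$ are compact convex bodies which are positive geometries. We write $Y_A,Y_B$ for the complex Zariski closures of their boundaries. The *degree* of a facet is the degree of its Zariski closure. The *canonical pairing* is
$$
\langle A,B\rangle(g):=\int_A g^*\Omega(B),\qquad g\in\mathcal D:=\{g\in PGL_{d+1}(\mathbb C):\ gA\cap Y_B=\emptyset\}.\tag{1}
$$
It is a holomorphic function on a connected open set (Lemma 2.1).

For simplices, (1) is the polylogarithm of Aomoto [A], [BGSV]. Mazzucchelli [M, §5.6] posed the problem of deciding which pairings of nonlinear positive geometries

- evaluate to multiple polylogarithms,
- have the antipodal symmetry of Aomoto polylogarithms,
- are completely or absolutely monotone.

We take these questions in turn.

**2. Polylogarithmic pairings.** Call a function of $g$ *polylogarithmic* if it is locally a polynomial, with algebraic functions as coefficients, in iterated integrals
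$$
\int_{a_0}^{a_{k+1}}\frac{dt}{t-a_1}\circ\dots\circ\frac{dt}{t-a_k}\tag{2}
$$
whose arguments $a_i$ are algebraic functions of $g$. All branches, regularized values and complex constants are allowed. This class contains the multiple polylogarithms of algebraic arguments. Our main result is the following.

**Theorem 1.1.** *Let $d=3$, and suppose that the facets of $A$ and $B$ lie on normal surfaces. Then $\langle A,B\rangle$ is polylogarithmic if and only if one of the two bodies is a polytope and all facets of the other have degree at most two.*

The obstruction persists in all odd dimensions.

**Theorem 1.2.** *Let $d\ge3$ be odd. Suppose that $A$ and $B$ have facets lying on smooth hypersurfaces of degrees $m$ and $n$, with $m+n\ge4$. Then $\langle A,B\rangle$ is not polylogarithmic.*

In the plane there is no obstruction.

**Theorem 1.3.** *Let $d=2$. Whatever the degrees of the boundary curves, $\langle A,B\rangle$ is locally an integer combination of dilogarithms of algebraic functions, plus a complex linear combination of $1$ and logarithms of algebraic functions.*

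**3. The antipode.** For the next statement we use the Hodge-theoretic form of the definition. We require that $\Omega(A)$ be logarithmic. We also require that its class in $\mathrm{Gr}^W_{2d}H^d(\mathbb P^d-Y_A)$ be $(2\pi i)^d$ times that of the Poincaré dual of $A$, with a fixed sign convention. The canonical forms of Brown and Dupont [BD] have these properties by construction.

For general $g$, the pairing (1) is a period of the framed mixed Hodge structure
$$
m_g(A,B):=\bigl(H^d(\mathbb P^d-Y_B,\ gY_A-Y_B),\ [\Omega(B)],\ [gA]\bigr).
$$

**Theorem 1.4.** *Let $A$ and $B$ satisfy these requirements. Up to the twist by $\mathbb Q(-d)$ and a sign depending only on $d$, the framed object $m_{g^{-1}}(B,A)$ is dual to $m_g(A,B)$. If one of them is equivalent to a framed Hodge–Tate structure, so is the other. In that case the antipode exchanges them, and their symbols are reverses of each other, up to sign.*

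**4. Positivity.** The body $B$ is *hyperbolic* if every real line through an interior point meets $Y_B$ only in real points. Mazzucchelli and Raman [MR] identified hyperbolicity as the condition under which the canonical function $\Omega(B)/dx$ is a Laplace transform supported on the dual cone. It is necessary for complete monotonicity, which means that the transformed measure is nonnegative. It turns out not to be sufficient even for positivity.

**Theorem 1.5.** *For every $d\ge3$ there is a hyperbolic positive geometry $B$, an intersection of $d$ ellipsoids in $\mathbb R^d$, whose canonical function takes both signs inside $B$. The integrals of $\Omega(B)$ over positively oriented simplices inside $B$ also take both signs.*

Thus $\Omega(B)$ is not the volume of the dual body for any nonnegative measure. Its pairing with a simplex is neither completely nor absolutely monotone, in any coordinates on the space of simplices inside $B$.

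**5. Methods and scope.** The negative results apply Picard–Lefschetz theory to a small cap. This is the method of Arnold and Vassiliev for Newton's problem on volumes of segments [V]. The positive half of Theorem 1.1 is a variant of Brown's integration in linearly reducible variables [B]. Theorem 1.3 follows the usual route from a relation in $K_2$ to a dilogarithm identity. Theorem 1.4 extends the duality of Goncharov [G, §2], proved there for divisors with smooth strata, to singular boundaries.

We do not classify the polylogarithmic pairings for $d\ge4$ or for non-normal facets. For monotonicity we refute the natural criterion but do not supply another.

**6. An example.** The wedge $W=\{x\ge0,\ y\ge0,\ x^2+y^2+z^2\le1\}$ has the canonical form
$$
\Omega(W)=\frac{2\,dx\wedge dy\wedge dz}{xy\,(1-x^2-y^2-z^2)}.
$$
Its two pairings with a tetrahedron are polylogarithmic. The function $\langle W,W\rangle$ is not, because its monodromy detects the elliptic curve in which the sphere meets its translate by $g$.

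## 2 Monodromy of the pairing

**1. Two preliminary facts.**

**Lemma 2.1.** *The set $\mathcal D$ is nonempty and connected.*

**Proof.** Fix $a\in A$, and let $h_\lambda$ be the homothety with centre $a$ and ratio $\lambda\in(0,1]$. If $g\in\mathcal D$, then $gh_\lambda\in\mathcal D$ by convexity. Any two elements of $\mathcal D$ are joined by a path $g_s$ in the nonempty Zariski open set $\{g:\ ga\notin Y_B\}$. For small $\lambda$ the path $g_sh_\lambda$ lies in $\mathcal D$. The same shrinking shows that $\mathcal D\neq\emptyset$. ∎

So the property of being polylogarithmic can be tested near any point of $\mathcal D$.

**Lemma 2.2.** *A polylogarithmic function continues analytically along all paths in some dense Zariski open set. Its branches span a finite-dimensional space, on which all monodromy eigenvalues are roots of unity.*

**Proof.** Choose a finite étale Galois cover of a Zariski open set on which all the algebraic functions involved are regular, and each difference $a_i-a_j$ is either zero or invertible. The differential of (2) is a sum of shorter integrals multiplied by forms $\pm d\log(a_i-a_j)$. Hence on the cover the branches of (2) span a finite-dimensional unipotent representation. This property is preserved by sums, by products and by multiplication by regular functions. Some power of every loop lifts to the cover, which gives the last assertion. ∎

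**2. A simple contact.** For the rest of this section, $F\subset Y_A$ and $G\subset Y_B$ are components of degrees $m$ and $n$ with $m+n\ge4$. We assume that

$(*)$ either $d=3$ and $F,G$ are normal, or $d\ge3$ is odd and $F,G$ are smooth.

**Lemma 2.3.** *Either one of $F,G$ has nondegenerate second fundamental form at a general point, or $d=3$ and both are quadric cones.*

**Proof.** A smooth nonlinear hypersurface has a finite Gauss map, which settles the second case of $(*)$.

Let $d=3$. A surface with degenerate Gauss map is a plane, a cone, or the tangent surface of a space curve [GH]. Tangent surfaces are not normal, and a normal cone has a smooth plane curve as its base.

Suppose that such a cone carries a facet. A general ruling through the facet leaves it in at least two points, one of which is not the vertex. So some edge dominates the base curve. Edges are rational, hence the base has degree at most two. Two surfaces of degree at most two with $m+n\ge4$ are both quadrics. ∎

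Choose general points $x$ and $y$ on the two facets. Take a real affine map $g_0$ with $g_0x=y$ which matches the tangent hyperplanes and puts $g_0A$ and $B$ on opposite sides. For two cones, we also make the rulings through $y$ transversal. After a homothety centred at $y$, the body $g_0A$ lies in a neighbourhood of $y$ in which $Y_B(\mathbb R)$ coincides with $\partial B$.

In suitable affine coordinates $(u,z)\in\mathbb R^{d-1}\times\mathbb R$ centred at $y$, and for real $g$ near $g_0$, we have locally
$$
B=\{z\le-\beta(u)\},\qquad gA=\{z\ge\alpha_g(u)\}.
$$
By Lemma 2.3 and convexity, $\alpha_{g_0}+\beta$ has a nondegenerate minimum at $u=0$, with value zero. The set $g_0A\cap B$ is convex, so it is the single point $y$. Therefore $g_0A\cap Y_B=\{y\}$.

Let $Z$ be the germ at $g_0$ of the set of complex $g$ for which the critical value of $\alpha_g+\beta$ vanishes. It is a smooth hypersurface, transversal to the translations in $z$, and its real points are Zariski dense in it. So we may assume that $g_0$ is a general point of $Z$.

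Fix algebraic Whitney stratifications of $Y_A$ and $Y_B$, compatible with their components and with the singular loci of these components. By Kleiman's theorem [K], the strata of $gY_A$ are transversal to those of $Y_B$ for all $g$ in a dense Zariski open set $U$. Thom's first isotopy lemma then makes the relevant homology groups into local systems over $U$. In particular, (1) continues along all paths in $U$. Near the general point $g_0$, the complement of $U$ is $Z$.

**Lemma 2.4.** *For general $g_0\in Z$, transversality fails only at the point $y$.*

**Proof.** A failure of transversality is a pair $(p,H)$. Here $p\in gS\cap S'$ for strata $S\subset Y_A$ and $S'\subset Y_B$, and $H$ is a hyperplane tangent to both at $p$. The triples $(g,p,H)$ form a constructible set.

On a component of this set lying over $Z$ and dominating it, take a local holomorphic section $(p(g),H(g))$ through a general point. Regard $v\in T_gZ$ as a traceless matrix, that is, as a vector field on $\mathbb P^d$. Differentiating the condition $p(g)\in gS\cap S'$ along $v$ gives $H(vp)=0$.

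The functional $v\mapsto H(vp)$ is nonzero, and its kernel determines the flag $(p,H)$. This kernel must be the hyperplane $T_gZ$. So over a general point of $Z$ there is only one such flag. ∎

**3. The cap.** Let $\omega$ be the residue of $\Omega(B)$ along $G$. For real $g$ just past the contact, $gA$ cuts a small ball out of $G(\mathbb R)$:
$$
\Delta=\{(u,-\beta(u)):\ \alpha_g(u)+\beta(u)\le0\}.
$$
Put $J(g)=\int_\Delta\omega$. Since $y$ is general, $\omega$ does not vanish at $y$, and so $J\ne0$.

**Lemma 2.5.** *The function $2\pi i\,J$ is a difference of two branches of $\langle A,B\rangle$.*

**Proof.** Near $y$ write
$$
\Omega(B)=r(u)\,\frac{du\wedge dz}{z+\beta(u)}+\text{a holomorphic form},\qquad \omega=\pm r(u)\,du.
$$
For real $g\in\mathcal D$ near $g_0$, remove from $gA$ a small piece $\{|u|\le\rho,\ \alpha_g(u)\le z\le z_0\}$. What remains stays away from $Y_B$, so its integral is analytic at $g_0$. Integrating over the piece in the variable $z$ gives
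$$
\langle A,B\rangle(g)=\pm\int_{|u|\le\rho}r(u)\log\bigl(\alpha_g(u)+\beta(u)\bigr)\,du+\text{a function analytic at }g_0.
$$
A translation by $t$ in the direction $z$ adds $t$ to $\alpha_g$. Continue to negative $t$ through the upper and through the lower half plane. The two logarithms differ by $2\pi i$ on $\Delta$ and agree elsewhere. ∎

For $g\in U$, the intersection $E_g=gF\cap G$ is smooth and projective, of odd dimension $d-2$. By Lemma 2.4, $E_{g_0}$ has one ordinary double point and no other singularity. The sphere $\delta=\partial\Delta$ is the corresponding vanishing cycle.

**Lemma 2.6.** *The class of $\delta$ in $H_{d-2}(E_g,\mathbb Q)$ is nonzero.*

**Proof.** Let $d=3$. If $\delta$ were homologous to zero, $E_{g_0}$ would consist of two smooth curves meeting in one point. By the residue theorem, every section of its dualizing sheaf would vanish at that point. But this sheaf is $\mathcal O(m+n-4)$, which is globally generated.

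Now let $F$ and $G$ be smooth. Then $E_{g_0}$ is a hyperplane section of $F$, embedded by $\mathcal O(n)$, with a single node. By Lefschetz theory [L], the vanishing cycles of such sections are conjugate up to sign, and they span the kernel of
$$
H_{d-2}(E_g,\mathbb Q)\to H_{d-2}(F,\mathbb Q)=0.
$$
An odd-dimensional smooth complete intersection has nonzero middle homology unless it is a linear space or a quadric [SGA7, Exp. XI]. Both cases are excluded by $m+n\ge4$. ∎

**4. A hyperbolic monodromy operator.**

**Proposition 2.7.** *Under $(*)$ and $m+n\ge4$, the pairing $\langle A,B\rangle$ is not polylogarithmic.*

**Proof.** Let $G^0$ be the open stratum of $G$; the form $\omega$ is holomorphic there. The branches of $J$ are the integrals of $\omega$ over the monodromy translates of
$$
\Delta\in H_{d-1}(G^0,\ G^0\cap gF;\ \mathbb Q).
$$

Let $T$ be the monodromy around $Z$ near $g_0$. By Lemma 2.4 it is supported in a small ball around $y$. The homology of this ball relative to the Milnor fibre is generated by $\Delta$. So the Picard–Lefschetz formula [V] reads
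$$
T(c)=c\pm(\partial c\cdot\delta)\,\Delta,\tag{3}
$$
where the dot is the intersection form of $E_g$. This form is skew-symmetric and nondegenerate.

The monodromy representation on $H=H_{d-2}(E_g,\mathbb Q)$ is semisimple [D, II, 4.2.6]. Let $M$ be the span of the orbit of $\delta$. If $\delta$ were orthogonal to $M$, then $T$ would act trivially on $M$ and on $H/M$, and hence on $H$. This contradicts Lemma 2.6. So there is a monodromy operator $h$ with
$$
k:=h\delta\cdot\delta\ne0.
$$

By (3), the operators $T$ and $T'=hTh^{-1}$ preserve the plane spanned by $\Delta$ and $h\Delta$. They act on it by
$$
\begin{pmatrix}1&\pm k\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\ \mp k&1\end{pmatrix}.
$$
Thus $TT'^{-1}$ has determinant $1$ and trace $2+k^2>2$. Neither of its eigenvalues lies on the unit circle.

Integration of $\omega$ maps this plane equivariantly onto a space of functions containing $J\ne0$. By Lemma 2.5, that space lies in the span of the branches of $\langle A,B\rangle$. So some monodromy eigenvalue of the pairing is not a root of unity. This remains true on any smaller Zariski open set, whose fundamental group surjects onto $\pi_1(U)$. Lemma 2.2 completes the proof. ∎

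## 3 Integration by polylogarithms

**1. Integrals on a quadric.** A plane or an irreducible quadric surface $G$ has a birational parametrization
$$
(s,t)\mapsto a(s)+t\,b(s)\in\mathbb C^3
$$
with $a,b$ rational. Such coordinates can be chosen regular near any given point; for a cone we first blow up the vertex. An affine function becomes $\lambda_0(s)+\lambda_1(s)t$. Hence a plane section consists of the graph of a rational function of $s$ and of fibres $s=\mathrm{const}$.

**Lemma 3.1.** *Let $\lambda$ be an affine function and $\omega$ a rational $2$-form on $G$. Let $\Gamma$ be a $2$-chain in a coordinate bidisc on which $\log\lambda\cdot\omega$ is holomorphic. Suppose that $\lambda$, $\omega$, the curves bounding $\Gamma$ and the corners of $\Gamma$ depend algebraically on $g$. Assume one of the following:*

*a) the polar curves of $\omega$ are rational, and $\partial\Gamma$ consists of arcs of plane sections;*

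*b) the polar curves of $\omega$ are graphs of rational functions of $s$ or fibres, and $\partial\Gamma$ consists of arcs of rational curves.*

*Then $\int_\Gamma\log\lambda\cdot\omega$ is polylogarithmic.*

**Proof.** Write $\omega=R(s,t)\,dt\wedge ds$. By Stokes' formula the integral equals
$$
\int_{\partial\Gamma}\Bigl(\int_{t_0}^tR(s,\tau)\log\bigl(\lambda_0(s)+\lambda_1(s)\tau\bigr)\,d\tau\Bigr)ds.
$$
Expand $R$ in partial fractions in $\tau$, with poles $t_i(s)$. The inner integral becomes a sum of terms, each involving at most one $t_i$. Each term is a rational function of $(s,t,t_i)$, multiplied by at most two logarithms or by one dilogarithm of rational functions of $(s,t,t_i)$.

Arcs lying in fibres contribute nothing. On any other arc, one of $t$ and $t_i$ is a rational function of $s$. The other one, together with $s$, is a rational function on a rational curve.

In a parameter on this curve, each term is a rational $1$-form multiplied by iterated integrals of logarithmic forms. Partial fractions and integration by parts give a primitive built from integrals (2) of length at most three.

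Individual terms may be singular on the arc, although their sum is not. We move the arc slightly off interior singular points and take regularized values at its ends. ∎

**2. A polytope and a body bounded by quadrics.**

**Proposition 3.2.** *Let $d=3$. If one of $A,B$ is a polytope and the other has facets of degree at most two, then $\langle A,B\rangle$ is polylogarithmic.*

**Proof.** By Lemma 2.1 we may assume that $gA$ lies in a small ball around a general point.

*i) $A$ is a polytope.* Choose general affine coordinates $(x,y,z)$. Over the projection of our ball, $Y_B$ is a disjoint union of holomorphic graphs
$$
\sigma_j(x,y)=(x,y,z_j(x,y)).
$$
Let $\omega_j$ be the residue of $\Omega(B)$ on the component containing the $j$-th graph. The form $\Omega(B)$ has no pole at infinity, so partial fractions in $z$ give
$$
\Omega(B)=\sum_j d\log(z-z_j)\wedge\sigma_j^*\omega_j.
$$

Let $\Phi$ be a facet of $gA$, lying in a plane $z=\mu(x,y)$, and let $\bar\Phi$ be its projection. By Stokes' formula, the pairing is a signed sum of the integrals
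$$
\int_{\sigma_j(\bar\Phi)}\log(\mu-z)\cdot\omega_j.
$$
The chain is bounded by sections of the surface by vertical planes. A polar curve of $\omega_j$ in the coordinates $(s,t)$ either corresponds to an edge of $B$ or is contracted by the parametrization. In both cases it is rational. So Lemma 3.1a) applies.

*ii) $B$ is a polytope.* Triangulate $B$. Then $g^*\Omega(B)$ is a signed sum of forms
$$
d\log\lambda_1\wedge d\log\lambda_2\wedge d\log\lambda_3.
$$
Here the $\lambda_i$ are affine functions which depend rationally on $g$ and do not vanish on $A$. Stokes' formula reduces the pairing to integrals of $\log\lambda_1\cdot d\log\lambda_2\wedge d\log\lambda_3$ over the facets of $A$.

If a facet lies on a cone, lift it to the blow-up of the vertex. Cut each facet by fixed planes into pieces lying in small bidiscs. These pieces are bounded by edges of $A$, plane sections and exceptional curves, all of which are rational. So Lemma 3.1b) applies. ∎

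**3. The plane.** Let $d=2$. For each component $C$ of $Y_A$, choose a rational function $f_C$ on its normalization whose divisor is the boundary of the oriented arcs of $\partial A$ lying on $C$. The images of these divisors in $\mathbb P^2$ add up to zero.

Choose functions $h_D$ on the components $D$ of $Y_B$ in the same way. The residue of $\Omega(B)$ on $D$ is $d\log h_D$, up to a common sign.

For general $g$, the curves $gY_A$ and $Y_B$ meet transversally, at smooth points which are not vertices. For $p\in gC\cap D$ put $f(p)=f_C(g^{-1}p)$ and $h(p)=h_D(p)$. These are elements of the algebraic closure $K$ of $\mathbb C(PGL_3)$.

**Lemma 3.3.** *For suitable branches of the logarithms,*
$$
d\langle A,B\rangle=\pm\sum_p\log f(p)\;d\log h(p).
$$

**Proof.** The derivative along a projective vector field $v$ is $\int_{\partial(gA)}\iota_v\Omega(B)$. On the normalization of $gC$ the integrand has simple poles at the points $p$, and no others.

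Choose local coordinates at $p$ with $D=\{x=0\}$, $gC=\{y=0\}$ and $\Omega(B)=\phi\,dx\wedge dy/x$. The residue of the integrand is $r_p=-\phi(p)\,v_y(p)$. Under the flow of $v$, the point $p$ moves along $D$ with velocity $v_y(p)$. Hence $r_p$ is, up to the common sign, the derivative of $\log h(p)$ along $v$.

Finally, the integral of $\sum_pr_p\,dt/(t-p)$ over the arcs is $\sum_pr_p\log f(p)$. The normalization of $f_C$ is irrelevant, since $\sum_{p\in gC}r_p=0$. ∎

**Lemma 3.4.** *The $f_C$ can be normalized so that $\sum_p\{f(p),h(p)\}=0$ in $K_2(K)$.*

**Proof.** We use three standard facts, all contained in [R]:

- the Gersten resolution on a smooth variety;
- the isomorphism $H^1(\mathbb P^2_{\mathbb C},\mathcal K_2)=\mathbb C^*$, under which a constant $c$ on a curve of degree $e$ goes to $c^e$;
- the vanishing of the sum of the residues of an element of $K_3^M(K(t))$.

The collection $(f_C)$ defines a class in $H^1(\mathbb P^2,\mathcal K_2)$. Multiplying one $f_C$ by a constant makes this class trivial. Then there is $a\in K_2(\mathbb C(\mathbb P^2))$ whose only nontrivial tame symbols are the $f_C$. Transport $a$ to $\mathbb P^2_K$ by the generic element $g$. It has a value $a(x)\in K_2(K)$ at each point $x\notin gY_A$.

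Restrict $a$ to the normalization of $D$ and multiply by $h_D$. The residue of the product at a point $p$ is $\{f(p),h(p)\}$. Its residue at a zero or pole $x$ of $h_D$ is $\mathrm{ord}_x(h_D)\,a(x)$. Both formulas hold up to universal signs, and there are no other residues.

Now sum the reciprocity law over all $D$. The terms of the second kind cancel, because the divisors of the $h_D$ add up to zero in $\mathbb P^2$. ∎

## 4 Duality of the framed Hodge structures

Put $X=\mathbb P^d$ and, for general $g$,
$$
V=H^d(X-Y_B,\ gY_A-Y_B),\qquad V'=H^d(X-gY_A,\ Y_B-gY_A).
$$
There are natural maps
$$
H^d(X,gY_A)\to V\to H^d(X-Y_B),\qquad H^d(X,Y_B)\to V'\to H^d(X-gY_A).\tag{4}
$$

**Proposition 4.1.** *There is a perfect pairing $V\otimes V'\to\mathbb Q(-d)$ which, together with Poincaré duality on the outer terms, makes the two diagrams (4) dual. In each diagram the first arrow is an isomorphism on $\mathrm{Gr}^W_0$, and the second is an isomorphism on $\mathrm{Gr}^W_{2d}$.*

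**Proof.** Take embedded resolutions $X_A\to X$ and $X_B\to X$ of $Y_A$ and $Y_B$, and compose the first with $g$. Let $\pi:\widetilde X\to X$ be their fibre product.

Apply Kleiman's theorem to all pairs of strata of the two resolutions. It shows that, for general $g$, the variety $\widetilde X$ is smooth and birational to $X$. It also shows that the preimages $\widetilde A$ and $\widetilde B$ of $gY_A$ and $Y_B$ have no common component, and that their union has normal crossings.

By excision,
$$
V=H^d(\widetilde X-\widetilde B,\ \widetilde A-\widetilde B),\qquad V'=H^d(\widetilde X-\widetilde A,\ \widetilde B-\widetilde A).
$$
For a normal crossing divisor, extension by zero along $\widetilde A$ commutes with direct image along $\widetilde B$ [G, §3]. Verdier duality exchanges these two operations, which gives the pairing.

The adjoint of $H^d(X,gY_A)\to V$ is the map $V'\to H^d(\widetilde X-\widetilde A)$ followed by $\pi_*$. Since $\pi_*\pi^*=1$, this is the last arrow of the second diagram. The other pair of arrows is treated in the same way.

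The variety $gY_A-Y_B$ has dimension $d-1$, so its cohomology has weights at most $2d-2$ [D, III]. The long exact sequence of the pair gives the assertion on $\mathrm{Gr}^W_{2d}$ for $V$, and likewise for $V'$. The assertion on $\mathrm{Gr}^W_0$ follows by duality. ∎

## 5 Intersections of ellipsoids

**1. The body.** On $\mathbb R^d$, $d\ge3$, put
$$
q=1-|x|^2,\qquad l_i=\tfrac12+\tfrac18x_i\quad(i<d),\qquad l_d=\tfrac12,\qquad q_i=q+l_i^2.
$$
Each set $\{q_i\ge0\}$ is a solid ellipsoid containing the origin. It lies in the ball $|x|<2$, on which all the $l_j$ are positive. Let
$$
B=\{q_1\ge0,\dots,q_d\ge0\}.
$$
A real line through an interior point meets each quadric in two real points, so $B$ is hyperbolic.

On the quadric $q_i=0$ we have
$$
q_j=(l_j-l_i)(l_j+l_i).\tag{5}
$$
At its real points, the inequality $q_j\ge0$ is therefore equivalent to $l_j\ge l_i$.

For a nonempty set $I\subset\{1,\dots,d\}$, let $L_I$ be the linear subspace on which the $l_i$, $i\in I$, agree. It has dimension $d+1-|I|$ and contains the $x_d$-axis. The faces of $B$ are
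$$
B_I=\{x\in L_I:\ q_i=0,\ \ l_j\ge l_i\text{ for }j\notin I\},\qquad i\in I.
$$
Each lies on a smooth quadric in $L_I$. The smallest consists of the two points $x_d=\pm\sqrt5/2$ of the axis.

**2. The canonical form.** Define a polynomial $N$ of degree at most $d-1$ by
$$
N=\frac{\prod_j(l_j+w)-\prod_j(l_j-w)}{2w},\qquad w^2=-q.
$$
For $d=3$ it is $N=l_1l_2+l_1l_3+l_2l_3-q$.

**Proposition 5.1.** *The body $B$ is a positive geometry, and*
$$
\Omega(B)=c\,\frac{N\,dx_1\wedge\dots\wedge dx_d}{q_1\cdots q_d},\qquad c=8^{1-d}\sqrt5.\tag{6}
$$

**Proof.** The degree of the denominator exceeds that of the numerator by at least $d+1$. So (6) has no pole at infinity.

On $q_i=0$ we may take $w=l_i$, which gives $N=\prod_{j\ne i}(l_j+l_i)$. In particular $N>0$ on $\partial B$. By (5), the residue of (6) along $q_i=0$ equals the residue of
$$
\frac{c\,dx_1\wedge\dots\wedge dx_d}{q_i\prod_{j\ne i}(l_j-l_i)}.
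$$

Continuing in this way, the iterated residue on the quadric containing $B_I$ is a constant multiple of
$$
\operatorname{Res}_{q_i=0}\ \frac{\mathrm{vol}_{L_I}}{q_i\prod_{j\notin I}(l_j-l_i)}.
$$
The denominator has degree $\dim L_I+1$, so again there is no pole at infinity. The poles are simple and lie exactly on the algebraic boundary of $B_I$.

This form has no zeros on $B_I$. Since (6) is positive just inside $\partial B$, each iterated residue is positive on its face for the induced orientation.

It remains to check the vertices. The Jacobian of $(l_j-l_i)_{j\ne i}$ with respect to $x_1,\dots,x_{d-1}$ is $\pm8^{1-d}$. So the last residues are, up to sign, those of
$$
\frac{\sqrt5\,dx_d}{5/4-x_d^2},
$$
namely $\pm1$. Neither $\mathbb P^d$ nor a smooth quadric of positive dimension has a nonzero holomorphic top form. This gives uniqueness at every stage. ∎

## 6 Deduction of the main theorems

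**1. Theorems 1.1 and 1.2.** Theorem 1.2 is the second case of Proposition 2.7.

For Theorem 1.1, let $m$ and $n$ be the largest degrees of facets of $A$ and $B$. The stated condition means that $m+n\le3$. If it holds, Proposition 3.2 applies. Otherwise Proposition 2.7 applies. ∎

**2. Theorem 1.3.** Lemma 3.4 and Matsumoto's theorem give
$$
\sum_pf(p)\otimes h(p)=\sum_kn_k\,(1-z_k)\otimes z_k\quad\text{in }K^*\otimes K^*,
$$
with $n_k\in\mathbb Z$ and $z_k\in K$. The logarithm is additive up to constants, and $d\,\mathrm{Li}_2(z)=-\log(1-z)\,d\log z$.

By Lemma 3.3, the differential of $\langle A,B\rangle\pm\sum_kn_k\mathrm{Li}_2(z_k)$ is therefore a combination, with constant coefficients, of logarithmic differentials of algebraic functions. Integration gives the result. ∎

**3. Theorem 1.4.** By Proposition 4.1, the two frames of $V$ are determined by the class of $\Omega(B)$ in $\mathrm{Gr}^W_{2d}H^d(X-Y_B)$ and by the functional $[gA]$ on $\mathrm{Gr}^W_0H^d(X,gY_A)$.

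Our requirement on canonical forms says that Poincaré duality turns the first into $[B]$ and the second into the class of $(g^{-1})^*\Omega(A)$. This holds up to the Tate twist and a sign depending only on $d$. These two classes frame $V'$, and $g^{-1}$ identifies the result with $m_{g^{-1}}(B,A)$.

Duality preserves both equivalence of framed objects and the Hodge–Tate property. On framed Hodge–Tate structures it is the antipode. The antipode reverses the maximal iterated coproduct, that is, the symbol, and multiplies it by $(-1)^d$. ∎

**4. Theorem 1.5.** Take the body $B$ of Section 5. Its interior contains the segment $|x_d|<1$ of the axis, where all the $l_j$ equal $\tfrac12$. On this segment
$$
N=\frac{\operatorname{Im}\bigl(\tfrac12+i\sqrt q\bigr)^d}{\sqrt q}
$$
has the sign of $\sin\bigl(d\arctan2\sqrt q\bigr)$. The angle $\arctan2\sqrt q$ takes all values in $(0,\arctan2]$, and $\arctan2>\pi/3\ge\pi/d$. So $N$ takes both signs. For $d=3$ one simply has $N(0)=-\tfrac14$.

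The denominator of (6) is positive inside $B$. Hence the canonical function takes both signs, and so do its integrals over small simplices. ∎
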